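\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Aff}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\DeclareMathOperator{\Der}{Der}
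\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Bass Numbers of Local Cohomology over Homogeneous Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the section ring of an ample line bundle on a homogeneous
complex projective variety $Y$. We prove that the Bass numbers of
$H^i_I(R)$ are finite for all $i$ and all ideals $I$, graded or not, if
and only if $Y$ is a projective space, a simple abelian variety, or the
quadric threefold. Adjoining variables preserves finiteness in the first
two cases and destroys it in the third. Thus Lyubeznik's finiteness
theorem holds for normal isolated singularities of every dimension at
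least three that are not Cohen--Macaulay. The converse rests on a
general fact: over a complete normal local domain, finite Bass numbers
force Serre's inequality for the dimension of an intersection. We also
settle the question for normal semigroup-graded section rings of flag
varieties.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Call a noetherian ring $S$ \emph{Bass-finite} if all Bass numbers of
$H^i_I(S)$ are finite, for every ideal $I$ and every $i$. Deciding when
this happens is part of Huneke's third problem on local cohomology
\cite{Hun}. Regular rings containing a field are Bass-finite, by theorems
of Huneke--Sharp \cite{HS} and Lyubeznik \cite{Lyu}, while Hartshorne
\cite{Ha1} showed that the cone over a smooth quadric surface is not.
Further counterexamples are in \cite{MV2}, and recent examples of Ma
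\cite{Ma} and Bhatt--Ma \cite{BM} show how little of the regular theory
survives in general.

Few singular rings are known to be Bass-finite. There are results in
dimension at most three (see \cite{MV1}), and N\'u\~nez-Betancourt
\cite{NB1} treated direct summands of module-finite regular extensions,
such as quotient singularities. For graded ideals and modules over an
affine semigroup ring, Helm and Miller \cite{HM} proved that finiteness
holds exactly when the saturation of the semigroup is simplicial. They
asked which singularities allow infinite Bass numbers outside the toric
setting \cite[Section~8]{HM}. These results might suggest that, in large
dimension, a normal Bass-finite ring must have quotient singularities.

We show that this is false, and we answer the question for cones over all
homogeneous complex projective varieties. Such a cone is Bass-finite
precisely when the variety is a projective space, a simple abelian
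variety, or the quadric threefold (Theorem~\ref{thm:main}). To our
knowledge, the last two cases give the first normal isolated complex
singularities of dimension at least four that are shown to be Bass-finite
without a regular finite cover. The proof reduces finiteness to the
cohomology of holonomic $\cD$-modules on the punctured cone
(Section~\ref{sec:small}) and degenerates these to graded ones
(Section~\ref{sec:special}). Abelian varieties are then handled through
characteristic varieties (Section~\ref{sec:abelian}), and quadrics
through an action of $\mathfrak{sl}_2$ (Section~\ref{sec:quadrics}). In
the other direction, we prove that a subvariety whose local cohomology
has finite Bass numbers satisfies dimension and connectedness theorems
like those on a smooth variety (Section~\ref{sec:intersect}). The
dimension theorem holds over every complete normal local domain. In
Section~\ref{sec:infinite} we deduce the classification, and also extend
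the simplicial criterion from semigroup rings to semigroup-graded section
rings of flag varieties. We do not classify arbitrary singularities; see
Section~\ref{sec:problems}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Small modules}\label{sec:small}

We start with two standard observations.

\begin{lemma}\label{lemma:artinian}
Let $H$ be any module over a noetherian local ring $(S,\fn,\kappa)$. The
Bass numbers $\dim_\kappa\Ext^j_S(\kappa,H)$ are all finite if and only
if every $H^a_\fn(H)$ is artinian.
\end{lemma}
\begin{proof}
If they are finite, then $\Gamma_\fn$ of a minimal injective resolution
of $H$ is a complex of artinian modules. For the converse, use the
spectral sequence
$\Ext^p_S(\kappa,H^a_\fn(H))\Rightarrow\Ext^{p+a}_S(\kappa,H)$.
\end{proof}

\begin{lemma}\label{lemma:descent}
Let $S\to S'$ be a map of noetherian rings, with $S'$ Bass-finite.
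\begin{enumerate}
\item If the map is finite and splits $S$-linearly, then $S$ is
Bass-finite \textup{(compare \cite{NB1})}.
\item If the map is flat, then every $H^i_I(S)$ has finite Bass numbers
at each prime in the image of $\Spec S'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Localize $S$ at the prime $\fn$ in question. In (1), $H^a_\fn H^i_I(S)$
is a summand of $H^a_\fn H^i_I(S')$, which is artinian over $S'$ and
hence over $S$. In (2), localize $S'$ at a minimal prime of $\fn S'$.
Then $H^a_\fn H^i_I(S)\otimes_S S'$ is artinian, and faithful flatness
applies.
\end{proof}

Except in Section~\ref{sec:intersect}, we work over $\CC$. For a smooth
projective variety $Y$ of dimension $n\ge1$ and an ample line bundle $L$,
the \emph{cone} over $Y$ is the normal domain
\[
  R=R(Y,L)=\bigoplus_{k\ge0}H^0(Y,L^k).
\]
Let $\fm$ be its graded maximal ideal. The punctured cone
$U=\Spec R\setminus\{\fm\}$ is the relative spectrum over $Y$ of
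$\bigoplus_{k\in\ZZ}L^k$. Fix $N\ge0$, let $P=\CC[t_1,\dots,t_N]$, and
let $W$ be the Weyl algebra of $P$. A subscript $N$ on a variety denotes
its product with $\Aff^N=\Spec P$.

We use the basic theory of algebraic $\cD$-modules \cite{HTT} freely. In
particular, a holonomic module on a smooth variety has finitely many
associated points and finite Bass numbers, because its local cohomology
modules are holonomic and Kashiwara's equivalence applies to them
generically. For an ideal $I\subseteq R\otimes P$, the local cohomology
sheaves $\cH^j_I=\cH^j_I(\cO_{U_N})$ are holonomic.

\begin{cor}\label{cor:line}
If $R\otimes S'$ is Bass-finite for some affine domain $S'$ of positive
dimension, then so are $R[t]$ and $R$.
\end{cor}
\begin{proof}
The ring $R[t]$ is regular away from the primes $\fm R[t]$ and
$(\fm,t-\alpha)$, $\alpha\in\CC$. Each of these is contracted from
$R\otimes S'$ along the flat map sending $t$ to a suitable nonconstant
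element of $S'$. Apply Lemma~\ref{lemma:descent}(2) to these maps and to
$R\to R[t]$.
\end{proof}

To carry the variables along, we need a substitute for artinian modules.
The one below is close to the $\Sigma$-finite modules of \cite{NB2}.

\begin{defn}
An $R\otimes W$-module $H$ is \emph{small} if it is $\fm$-torsion and
$(0:_H\fm)$ is holonomic over $W$. When $N=0$, small means artinian.
\end{defn}

Let $E$ be the direct sum of the injective hulls of the simple holonomic
$W$-modules, one from each isomorphism class. It is injective because $W$
is noetherian, so $H^*=\Hom_W(H,E)$ is an exact functor of $H$. Simple
$W$-modules have only scalar endomorphisms. Hence, if $H$ is a union of
holonomic modules, then $H^*$ is finite-dimensional exactly when $H$ is
holonomic.

\begin{lemma}\label{lemma:small}
Small modules are closed under submodules, quotients, extensions, and
localization at an element of $R\otimes P$. If $H$ is small, then every
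$\Ext^j_R(\CC,H)$ is holonomic.
\end{lemma}
\begin{proof}
Put $H_j=(0:_H\fm^j)$. Since $H_{j+1}/H_j$ embeds in a finite sum of
copies of $H_1$, a small module is a union of holonomic $W$-modules. The
$\fm$-torsion modules that are such unions are closed under submodules,
quotients and extensions. For any one of them, $H_j^*=H^*/\fm^jH^*$ and
$H^*=\varprojlim H_j^*$. By Nakayama's lemma for complete modules, $H$ is
therefore small if and only if $H^*$ is finitely generated over the
completion $\widehat R$. This gives the first three closure properties.
It also gives the last sentence, since
$\Ext^j_R(\CC,H)^*=\Tor_j^R(\CC,H^*)$. Finally, $(0:_{H_f}\fm)$ is the
localization of $H_1$ at the image of $f$ in $P$, which is holonomic.
\end{proof}

\begin{prop}\label{prop:reduce}
Let $I\subseteq R\otimes P$ be an ideal such that $H^a(U_N,\cH^j_I)$ is
small for all $a\ge1$ and all $j$. Let $M$ be a finitely generated
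$R$-module that is locally free on $U$. Then every $H^j_I(M\otimes P)$
has finite Bass numbers and finitely many associated primes.
\end{prop}
\begin{proof}
Any vector bundle $\cF$ on $U$ is the quotient of a trivial bundle by a
subbundle. Descending induction on $a$ therefore shows that
$H^a(U_N,\cF\otimes\cH^j_I)$ is small for all $a\ge1$. Writing
$H^j=H^j_I(M\otimes P)$, we conclude that $H^a_\fm(H^j)$ is small for
$a\ge2$.

\v Cech complexes give two spectral sequences of $R\otimes W$-modules,
\[
  H^a_\fm(H^j)\ \Longrightarrow\ H^{a+j}_{I+\fm}(M\otimes P)\
  \Longleftarrow\ H^j_I\bigl(H^a_\fm(M)\otimes P\bigr).
\]
The terms on the right are small by Lemma~\ref{lemma:small}, so the
abutment is small. On the left, the terms with $a\le1$ receive no
differentials, and their outgoing differentials land in columns $a\ge2$.
Hence $H^a_\fm(H^j)$ is small for every $a$. It follows that the modules
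\[
  \Ext^q_{R\otimes P}(P,H^j)=\Ext^q_R(\CC,H^j)
\]
are holonomic. They thus have finite Bass numbers over $P$, and the
change of rings spectral sequence shows that $H^j$ has finite Bass
numbers at primes containing $\fm$. The case $q=0$ shows that only
finitely many such primes are associated to $H^j$. All other primes lie
in $U_N$, where $H^j$ is locally a finite sum of copies of $\cH^j_I$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Specialization}\label{sec:special}

Our ideals need not be graded, but the $\cD$-modules they define can be
degenerated to graded ones. Let $\theta$ be the Euler vector field, which
acts on $L^k$ as multiplication by $k$.

\begin{defn}
A quasi-coherent $\cD$-module $\cN$ on $U_N$ is \emph{monodromic of
exponent} $\lambda\in\CC$ if, as a sheaf on $Y_N$, it is a direct sum
$\bigoplus_{k\in\ZZ}\cN_k$ with $\theta$ acting on $\cN_k$ as
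$k+\lambda$.
\end{defn}

In this situation $\cN_k=L^k\otimes\cN_0$, and $\cN_0$ is a module over
the sheaf $\cD^\lambda$ of differential operators on $Y_N$ twisted by
$L^\lambda$. It is holonomic if and only if $\cN$ is.

Let $p:\widetilde X\to Y$ be the relative spectrum of
$\bigoplus_{k\ge0}L^k$. Then $U_N$ is the complement in $\widetilde X_N$
of the zero section $Y_N$, whose ideal $\cJ\cong p^*L$ is ample. Write
$T_{\log}$ for the sheaf of vector fields on $\widetilde X_N$ preserving
$\cJ$, and $\cD_{\log}$ for the sheaf of operators that they generate
over $\cO$.

\begin{lemma}\label{lemma:vanish}
Suppose $Y$ is homogeneous. If $\cF$ is a coherent $\cD_{\log}$-module,
then $H^a(\widetilde X_N,\cJ^k\otimes\cF)=0$ for $a\ge1$ and $k\gg0$.
\end{lemma}
\begin{proof}
The tangent bundle $T_Y$ is globally generated, so $\cO(1)$ is nef on
$\PP(T_Y)=\operatorname{Proj}\Sym T_Y$. The canonical bundle of
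$\PP(T_Y)$ is $\cO(-n)$. Kodaira vanishing therefore gives
\[
  H^a(Y,\Sym^iT_Y\otimes L^l)=0\qquad(a\ge1,\ i\ge0,\ l\ge1).
\]
Now $\gr\cD_{\log}=\Sym T_{\log}$, and $T_{\log}$ is an extension of
$p^*T_Y$ by a trivial bundle. Pushing forward to $Y$, we see that
$\cJ^k\otimes\cD_{\log}\otimes\cJ^{-m}$ has no higher cohomology when
$k>m$. Since $\cJ$ is ample, $\cF$ has a left resolution by finite sums
of modules $\cD_{\log}\otimes\cJ^{-m}$. Only finitely many of its terms
matter, because cohomology vanishes above $\dim\widetilde X_N$.
\end{proof}

\begin{prop}\label{prop:special}
Let $Y$ be homogeneous and let $\cM$ be holonomic on $U_N$. Fix $a\ge1$.
Suppose $H^a(U_N,\cN)$ is small for every monodromic holonomic $\cN$ with
$\dim\Supp\cN\le\dim\Supp\cM$. Then $H^a(U_N,\cM)$ is small.
\end{prop}
\begin{proof}
Let $j:U_N\to\widetilde X_N$ be the inclusion. The holonomic module
$j_*\cM$ has a Kashiwara--Malgrange filtration along $Y_N$
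\cite{Kas,MM}. As a local equation of $Y_N$ acts invertibly, this is an
exhaustive filtration $\cM^k=\cJ^k\cM^0$, $k\in\ZZ$, with the following
properties: $\cM^0$ is coherent over $\cD_{\log}$; there is a nonzero
polynomial $b$ such that $b(\theta-k)$ kills $\cM^k/\cM^{k+1}$; and
\[
  \cN=\bigoplus_{k\in\ZZ}\cM^k/\cM^{k+1}
\]
is a holonomic $\cD$-module on $U_N$. The support of $\cN$ lies over the
intersection of $Y_N$ with the closure of $\Supp\cM$, so its dimension is
at most $\dim\Supp\cM$. The operator equal to $\theta-k$ on the $k$th
summand is $\cD$-linear and is killed by $b$. Hence $\cN$ has a finite
filtration with monodromic quotients, and $H^a(U_N,\cN)$ is small.

Let $G^k$ be the image of $H^a(\widetilde X_N,\cM^k)$ in
$H=H^a(U_N,\cM)$. These $W$-submodules exhaust $H$ and satisfy
$R_iG^k\subseteq G^{k+i}$. They vanish for $k\gg0$ by
Lemma~\ref{lemma:vanish}, so $H$ is $\fm$-torsion. The
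$R\otimes W$-module
\[
  \bigoplus_k\operatorname{coker}\bigl(H^a(\cM^{k+1})\to H^a(\cM^k)\bigr)
\]
embeds in $H^a(U_N,\cN)$ and maps onto $\gr_GH$. Thus $\gr_GH$ is small.
Since $\gr_G(0:_H\fm)$ lies in $(0:_{\gr_GH}\fm)$, the module
$(0:_H\fm)$ is holonomic.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finiteness for simple abelian varieties}\label{sec:abelian}

In this section $Y=A$ is an abelian variety and $V=H^0(A,\Omega^1_A)$, so
that $T^*A=A\times V$. Recall that $A$ is \emph{simple} if its only
abelian subvarieties are $0$ and $A$. Simplicity is used only in the next
lemma. The geometric idea behind it is the one in Hartshorne's proof that
smooth subvarieties of a simple abelian variety have ample normal bundle
\cite{Ha2}. For related results on de Rham cohomology, see \cite{Schn}.

\begin{lemma}\label{lemma:pieces}
Let $A$ be simple, let $\cN$ be monodromic and holonomic on $U_N$, and
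let $a\ge1$. Then the $W$-module $H^a(A_N,\cN_k)$ is holonomic for all
$k$, and zero for $k\gg0$.
\end{lemma}
\begin{proof}
Choose a good filtration of $\cN_0$. Then $\cG=\gr\cN_0$ is a coherent
sheaf on $T^*A_N=A\times B$, where $B=V\times T^*\Aff^N$, and its support
$\Lambda$ is a conic Lagrangian. For the induced filtration,
$\gr H^a(A_N,\cN_k)$ is a subquotient of the $\gr W$-module
\[
  G_k=H^a(A\times B,\cG\otimes L^k).
\]
This module vanishes for $k\gg0$ by Serre's theorem. It is finitely
generated over $\CC[B]$, and is supported at points of $B$ over which the
fiber of $\Lambda$ has positive dimension.

Every subvariety of $\Lambda$ is isotropic \cite[Proposition~1.3.30]{CG}.
Applying this to conic subvarieties shows that the Liouville $1$-form
vanishes on every subvariety of $\Lambda$. Suppose now that $C\subseteq
A$ is an irreducible curve with $C\times\{(\xi,\tau)\}\subseteq\Lambda$.
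Then the $1$-form $\xi$ vanishes on $C$, and hence on the abelian
subvariety generated by $C-C$. Since $A$ is simple, $\xi=0$.

So $G_k$ is supported on $\{0\}\times\Lambda'$, where $\Lambda'$ is the
image of $\Lambda\cap\{\xi=0\}$ in $T^*\Aff^N$. On $\{\xi=0\}$ the
Liouville form is pulled back from $T^*\Aff^N$. Hence $\Lambda'$ is
isotropic, and $\dim\Lambda'\le N$. Therefore $G_k$ is finitely generated
over $\gr W$, of dimension at most $N$.
\end{proof}

This controls one degree at a time. To control all degrees together we
dualize, and use the fact that the dual again carries a connection. The
use of connections on duals of local cohomology goes back to Ogus
\cite{Ogu}.

\begin{lemma}\label{lemma:coherent}
Let $\cK$ be a monodromic $\cD$-module on $U$ such that every
$H^0(A,\cK_k)$ is finite-dimensional. Then $\cK_0$ is coherent over
$\cO_A$.
\end{lemma}
\begin{proof}
Let $\lambda$ be the exponent, and let $\cF\subseteq\cK_0$ be a nonzero
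coherent $\cD^\lambda$-submodule. Choose a good filtration, with
associated graded sheaf $\cG$ on $A\times V$. For $k\gg0$, the sheaf
$\cG\otimes L^k$ is globally generated and has no higher cohomology.
Consequently $H^0(\cG\otimes L^k)=\gr H^0(\cF\otimes L^k)$ is
finite-dimensional. Being graded, it is killed by a power of the ideal of
$0\in V$, and then so is $\cG$. Hence $\cF$ is coherent over $\cO_A$, and
so is locally free, say of rank $r$.

Taking determinants gives $c_1(\cF)=r\lambda\,c_1(L)$, so $\lambda$ is
rational. Choose $m\ge1$ with $m\lambda\in\ZZ$, and let $\pi:A\to A$ be
multiplication by $m$. Then $\pi^*L\cong L_1^m$ for an ample $L_1$, and
$\pi^*\cF\otimes L_1^{-m\lambda}$ has a flat connection. As the
fundamental group of $A$ is abelian, this bundle is an iterated extension
of numerically trivial line bundles. Fix $k>-\lambda$. Then
$\pi^*(\cF\otimes L^k)$, and with it $\cF\otimes L^k$, has no higher
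cohomology, and Riemann--Roch gives
\[
  r\,(k+\lambda)^n\,\chi(L)=\dim H^0(A,\cF\otimes L^k)\le
  \dim H^0(A,\cK_k).
\]
So $r$ is bounded independently of $\cF$. If $\cF\subseteq\cF'$ are two
such submodules of equal rank, they coincide, because $\cF'/\cF$ is
locally free. Since $\cK_0$ is the directed union of its coherent
$\cD^\lambda$-submodules, it equals one of them.
\end{proof}

\begin{prop}\label{prop:abelian}
If $A$ is simple and $\cM$ is holonomic on $U_N$, then $H^a(U_N,\cM)$ is
small for all $a\ge1$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:special} we may replace $\cM$ by a monodromic
holonomic module $\cN$, of exponent $\lambda$. For $a\ge0$ define the
graded $R$-module
\[
  K^a=\bigoplus_{k\in\ZZ}H^a(A_N,\cN_{-k})^*.
\]
When $a\ge1$, Lemma~\ref{lemma:pieces} says that $K^a_k$ is
finite-dimensional, and zero for $k\ll0$. Moreover $K^a/\fm K^a$ is the
graded dual of the annihilator of $\fm$ in $H^a(U_N,\cN)$. So it is
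enough to prove that $K^a$ is finitely generated for $a\ge1$. We use
descending induction on $a$, starting from $K^a=0$ for $a\gg0$.

Compute $H^\bullet(U_N,\cN)$ by the \v Cech complex on homogeneous
generators of $\fm$. Each term of its graded dual is a finite sum of
modules on which some element of $\fm$ acts bijectively. Hence
$R\Gamma_\fm$ of the dual complex is zero, and there is a spectral
sequence converging to zero with $E_2^{p,-a}=H^p_\fm(K^a)$. For $p\le1$
this term receives no differentials. Its outgoing differentials land in
subquotients of $H^{p+r}_\fm(K^{a+r-1})$, $r\ge2$, which are artinian by
induction. So $H^0_\fm(K^a)$ and $H^1_\fm(K^a)$ are artinian. If $\cK$ is
the sheaf on $U$ defined by $K^a$, it follows that $H^0(A,\cK_k)$ is
finite-dimensional for all $k$, and equals $K^a_k$ for $k\gg0$.

The variety $U$ has a nowhere vanishing top form of degree zero, because
$\omega_A$ is trivial. Use it to define the divergence of a vector field.
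A derivation $\delta$ of $R$ acts $W$-linearly on $H^a(U_N,\cN)$, and we
let it act on $K^a$ by
\[
  \delta\phi=-\phi\circ(\delta+\operatorname{div}\delta).
\]
This is the usual passage from right to left $\cD$-modules: the action is
$R$-linear in $\delta$, satisfies the Leibniz rule, and respects
brackets. Since $\Der(R)$ restricts to the tangent sheaf of $U$, it makes
$\cK$ a monodromic $\cD$-module of exponent $-\lambda$. By
Lemma~\ref{lemma:coherent}, $\cK_0$ is coherent over $\cO_A$. Thus
$\bigoplus_{k\ge0}H^0(A,\cK_0\otimes L^k)$ is finitely generated, and so
is $K^a$.
\end{proof}

\begin{thm}\label{thm:abelian}
Let $R$ be a cone over a simple abelian variety, and let $M$ be a
finitely generated $R$-module that is locally free on $U$. For every
ideal $I\subseteq R[t_1,\dots,t_N]$ and every $i$, the module
$H^i_I(M[t_1,\dots,t_N])$ has finite Bass numbers and finitely many
associated primes.
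\end{thm}
\begin{proof}
Combine Propositions~\ref{prop:abelian} and~\ref{prop:reduce}.
\end{proof}

\begin{remark}
These rings are far from quotient singularities. Their class groups have
infinite rank, and for $n\ge2$ they are not Cohen--Macaulay, since
$H^2_\fm(R)_0=H^1(A,\cO_A)\ne0$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quadrics}\label{sec:quadrics}

Let $f=x_1^2+\dots+x_m^2$ with $m\ge3$, let $D$ be the Weyl algebra of
$\CC^m$, and let $\Delta\in D$ be the Laplacian. We use the classical
$\mathfrak{sl}_2$-triple (see \cite{How})
\[
  e=f/2,\qquad h=\theta+m/2,\qquad e'=-\Delta/2.
\]

\begin{lemma}\label{lemma:sl2}
Let $M$ be a holonomic $D$-module on which $\theta$ acts semisimply. If
$\Supp M\subseteq V(f)$ and $\dim\Supp M<m/2$, then $fM=M$.
\end{lemma}
\begin{proof}
We may assume $M$ is simple. If $eM\ne M$, there is a nonzero linear
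functional $\phi$ on $M$ with $\phi e=0$ and $\phi h=\mu\phi$ for some
$\mu\in\CC$. The commutation rules give
\[
  \phi\,(e')^{j}e=-j(\mu+j-1)\,\phi\,(e')^{j-1},\qquad
  \phi\,(e')^{j}e^j=(-1)^jj!\,\mu(\mu+1)\cdots(\mu+j-1)\,\phi.
\]
Since $e$ is locally nilpotent on $M$, the second formula forces $\mu=-l$
with $l\in\NN$. By the first, $\phi(e')^{l+1}$ also kills $eM$. Its
weight $l+2$ is positive, so it is zero by the same argument. Thus $\phi$
generates a finite-dimensional $\mathfrak{sl}_2$-module.

The adjoint action of $\mathfrak{sl}_2$ on $D$ is locally finite, so
$\phi D$ is a direct sum of finite-dimensional irreducible
$\mathfrak{sl}_2$-modules. The common kernel of $\phi D$ is a proper
$D$-submodule of $M$, hence zero. So $M$ embeds in a product of
finite-dimensional irreducibles. Take a nonzero $v\in M$ of weight $\nu$,
with $e^jv=0$. It has nonzero components only in irreducibles of highest
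weight less than $\nu+2j$. Hence a power of $\Delta$ kills $v$.

Since $M=Dv$, the characteristic variety of $M$ lies in
$\{\xi_1^2+\dots+\xi_m^2=0\}$. But it contains the conormal space to
$\Supp M$ at a general point. This linear space has dimension greater
than $m/2$, so it cannot be isotropic for a nondegenerate quadratic form.
\end{proof}

\begin{prop}\label{prop:quadric}
Let $Y\subset\PP^{m-1}$ be a smooth quadric and $L=\cO(k)$ with $k\ge1$.
If $\cM$ is holonomic on $U$ and $\dim\Supp\cM<m/2$, then $H^a(U,\cM)$ is
artinian for $a\ge1$.
\end{prop}
\begin{proof}
The punctured cone for $\cO(1)$ is a finite \'etale cover of $U$, and
$\cM$ is a summand of the direct image of its pullback. So we may take
$k=1$. By Proposition~\ref{prop:special} we may also assume $\cM$ is
monodromic. Let $\cM'$ be its $\cD$-module direct image on
$\CC^m\setminus0$. Kashiwara's equivalence gives an exact sequence of
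$\cO$-modules
\[
  0\to\cM\to\cM'\xrightarrow{\ f\ }\cM'\to0.
\]
For $a\ge1$ the $D$-module $H^a(\CC^m\setminus0,\cM')$ is holonomic and
supported at the origin, hence artinian over $\CC[x_1,\dots,x_m]$. The
module $M=H^0(\CC^m\setminus0,\cM')$ is also holonomic. On each chart
$x_i\ne0$, eigenvectors of $\theta$ generate $\cM'$, so $\theta$ acts
semisimply on $M$. Thus $fM=M$ by Lemma~\ref{lemma:sl2}, and the long
exact sequence finishes the proof.
\end{proof}

\begin{thm}\label{thm:quadric}
Let $R=R(Y,\cO(k))$ for a smooth quadric $Y\subset\PP^{m-1}$. If
$\dim R/I<m/2$, then every $H^i_I(R)$ has finite Bass numbers. If $m=5$,
then $R$ is Bass-finite.
\end{thm}
\begin{proof}
The first statement follows from Propositions~\ref{prop:quadric}
and~\ref{prop:reduce}. Let $m=5$, so $\dim R=4$, and let $I\ne0$. For
$j\ge2$ the support of $\cH^j_I$ has dimension at most $2$, so
Proposition~\ref{prop:quadric} applies to it. The class group of $R$ is
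finite, so the divisorial part of $V(I)$ is $V(g)$ for some $g\in R$.
Hence $\cH^0_I=0$ and $\cH^1_I=\cO_U[1/g]/\cO_U$. For $a\ge1$ the modules
$H^a(U,\cO_U)=H^{a+1}_\fm(R)$ and their localizations at $g$ are
artinian. So $H^a(U,\cH^1_I)$ is artinian too, and
Proposition~\ref{prop:reduce} applies.
\end{proof}

\begin{example}
The hypersurface $x_1^2+\dots+x_5^2=0$ is Bass-finite, whereas
$x_1^2+\dots+x_4^2=0$ is Hartshorne's counterexample. The former is not a
quotient singularity, since it is singular and has simply connected link.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Intersections}\label{sec:intersect}

We turn to obstructions. In this section $(S,\fn)$ is any complete normal
local domain of dimension $d$, with canonical module $\omega$ and Matlis
duality $(-)^\vee$. Let $\fp$ be a prime of height $c$, and put
\[
  s=d-c,\qquad H=H^c_\fp(S),\qquad K=R\Gamma_\fn(H)^\vee.
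\]
The cohomology of the complex $K$ lies in degrees $-s,\dots,0$. By
Lemma~\ref{lemma:artinian}, it is finitely generated exactly when $H$ has
finite Bass numbers at $\fn$.

\begin{lemma}\label{lemma:omega}
The module $H^{-s}(K)=H^s_\fn(H)^\vee$ contains a copy of $\omega$.
\end{lemma}
\begin{proof}
Localizations of $S$ are analytically irreducible. By the
Hartshorne--Lichtenbaum theorem, for $j>c$ every prime in the support of
$H^j_\fp(S)$ has height greater than $j$. For $j<c$, this support has
dimension at most $s<d-j$. So in the spectral sequence
$H^a_\fn H^j_\fp(S)\Rightarrow H^{a+j}_\fn(S)$, the only possible nonzero
term of total degree $d$ is $H^s_\fn(H)$. The columns $a>s$ vanish, so
this term maps onto $H^d_\fn(S)=\omega^\vee$.
\end{proof}

Let $B$ be a nonzero finitely generated $S$-module, and put
$e=\dim(\Supp B\cap V(\fp))$. By adjunction,
$R\Hom_S(B,K)=R\Gamma_\fn(B\otimes^{\mathbf L}_SH)^\vee$. Every
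$\Tor^S_i(B,H)$ has support of dimension at most $e$, and therefore
\begin{equation}\label{eq:ext}
  \Ext^i_S(B,K)=0\ \text{ for } i<-e,\qquad
  \Ext^{-e}_S(B,K)=H^e_\fn(B\otimes_SH)^\vee.
\end{equation}

\begin{thm}\label{thm:serre}
If $H^c_\fp(S)$ has finite Bass numbers at $\fn$, then every prime $\fq$
of $S$ satisfies Serre's inequality
\[
  \dim S/(\fp+\fq)\ \ge\ \dim S/\fp+\dim S/\fq-\dim S.
\]
\end{thm}
\begin{proof}
Choose a saturated chain $0=\fq_0\subset\dots\subset\fq_h=\fq$. We claim
that $\Ext^{i-s}_S(S/\fq_i,K)_{\fq_i}\ne0$ for all $i$. For $i=0$ this is
Lemma~\ref{lemma:omega}. The inductive step is Bass's argument, which is
also used in \cite[Section~3]{HM}. Localize at $\fq_{i+1}$ and choose
$x\in\fq_{i+1}\setminus\fq_i$. By Nakayama's lemma, $x$ is not surjective
on the nonzero finitely generated module $\Ext^{i-s}(S/\fq_i,K)$. So
$\Ext^{i+1-s}(-,K)$ is nonzero on the finite length module $S/(\fq_i,x)$,
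and hence on the residue field. This proves the claim. Now \eqref{eq:ext}
with $B=S/\fq$ gives $h-s\ge-e$, as required.
\end{proof}

Bass numbers at a maximal ideal are unchanged by completion, and graded
primes of a positively graded algebra over a field remain prime in the
completion. So the results of this section apply to normal graded
algebras over a field.

\begin{example}\label{ex:toric}
A pointed polyhedral cone that is not simplicial has a two-dimensional
face meeting some facet only in the origin \cite[Section~7]{HM}. The
corresponding primes of a normal semigroup ring violate Serre's
inequality. Thus Theorem~\ref{thm:serre} explains why the rings of
Hartshorne and of Helm and Miller have infinite Bass numbers.
\end{example}

Dimension counts will not suffice for odd-dimensional quadrics. For these
we need a connectedness statement in the spirit of Fulton and Hansen
\cite{FH}. The description of $H^{-s}(K)$ by endomorphisms of $H$, used
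in its proof, is known for Gorenstein rings; see Schenzel \cite{Sch}.

\begin{thm}\label{thm:connected}
Suppose that $S$ is a Cohen--Macaulay $\CC$-algebra with residue field
$\CC$, and that $H^c_\fp(S)$ has finite Bass numbers at $\fn$. Let
$S\to B$ be a finite map to a normal domain, not necessarily injective,
and let $\fp_1,\dots,\fp_r$ be the minimal primes of $\fp B$. Assume:
\begin{enumerate}
\item each $\fp_i$ has height $c$, and lies over a prime at which both
$S$ and $S/\fp$ are regular;
\item $\fp_i+\fp_j$ has height at least $c+2$ whenever $i\ne j$.
\end{enumerate}
Then $S$ has a finite normal extension domain of degree at least $r$ that
is \'etale in codimension one, and to which all $\CC$-derivations of $S$
extend.
\end{thm}
\begin{proof}
Since $S$ is a quotient of a power series ring over $\CC$, the Jacobian
criterion \cite[\S30]{Mat} shows that regular parameters of a regular
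localization $S_\fr$ admit dual derivations in $\Der_\CC(S)_\fr$. Hence
\begin{equation}\label{eq:simple}
  \text{if $S_\fr$ is regular, its only $\Der_\CC(S)$-stable ideals are
  $0$ and $S_\fr$.}
\end{equation}
Each derivation acts on $H$ and on $H^a_\fn(H)$, subject to the Leibniz
rule. The Matlis dual of an $\fn$-torsion module is its $\CC$-linear
dual, so the negative transpose gives such an action on each $H^i(K)$.
Lifting this action to a finite presentation shows that the Fitting
ideals of $H^i(K)$ are stable. By \eqref{eq:simple}, each $H^i(K)$ is
free at every regular prime. Let $\rho$ be the rank of $H^{-s}(K)$.

First we show that $\rho\ge r$. Let $\fq$ be the kernel of $S\to B$, of
height $h$. By (1), $S_\fq$ is regular and $e=\dim B/\fp B=s-h$. The
complex $K_\fq$ has free cohomology, and $B_\fq$ is the fraction field of
$B$. So
\[
  \Ext_S^{-e}(B,K)_\fq=\Ext^h_{S_\fq}\bigl(B_\fq,H^{-s}(K)_\fq\bigr)
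\]
has dimension $\rho$ over $B_\fq$. Now consider the natural maps
\[
  B\otimes_SH\longrightarrow H^c_\fp(B)\longleftarrow
  \bigoplus_{i=1}^rH^c_{\fp_i}(B).
\]
The left one is an isomorphism at each $\fp_i$, where $\fp$ is generated
by $c$ elements. So it induces a surjection on $H^e_\fn$. The right one
has kernel and cokernel supported in dimension at most $e-2$, by (2), so
it induces an isomorphism on $H^e_\fn$. By \eqref{eq:ext}, and
Lemma~\ref{lemma:omega} applied to $B$, the module $\Ext_S^{-e}(B,K)$
contains $\omega_B^{\,r}$. Hence $\rho\ge r$.

Next we construct the extension. Let $C=\End_S(H)$. As $S$ is
Cohen--Macaulay, $\fp$ is the only associated prime of $H$. So $C$ embeds
in $\End_{S_\fp}(H_\fp)$, which is the completion of the regular ring
$S_\fp$. In particular, $C$ is a commutative domain containing $S$. Local
duality, and the vanishing of $H^j_\fp(\omega)$ for $j<c$, give
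\[
  H^{-s}(K)=\Ext^c_S(H,\omega)=\Hom_S\bigl(H,H^c_\fp(\omega)\bigr).
\]
Identify $\omega$ with an ideal, and choose a nonzero $x\in\omega$. This
gives maps $S\to\omega$ and $\omega\to S$ whose composites are
multiplication by $x$. They show that $C$ embeds in $H^{-s}(K)$ with
cokernel killed by $x$. So $C$ is finite over $S$, of degree $\rho$.

A derivation $\delta$ of $S$ extends to $C$ by
$\phi\mapsto\delta\phi-\phi\delta$, and then to the normalization $C'$ of
$C$ by Seidenberg's theorem \cite{Sei}. If a height one prime $\fr$ of
$S$ ramified at a prime $\fr'$ of $C'$, then $\fr$ would lie in the
symbolic square of $\fr'$. Every $\delta$ would map $\fr$ into
$\fr'\cap S=\fr$, contradicting \eqref{eq:simple}. So $C'$ is the
required extension.
\end{proof}

\begin{remark}\label{rk:graded}
Suppose $S$ is the completion of a positively graded algebra $\CC[X]$.
The Euler derivation extends to $C'$, and the real parts of its
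eigenvalues on $\fn^jC'/\fn^{j+1}C'$ tend to infinity with $j$. Its
generalized eigenvectors therefore span a finite $\CC$-graded
$\CC[X]$-algebra with completion $C'$. This algebra is a domain. By
purity and homogeneity, it is \'etale over the smooth locus of $X$. Hence
$r\le|\pi_1(X_{\rm reg})|$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Infinite Bass numbers}\label{sec:infinite}

We can now state the classification. From here on, a \emph{semigroup} is
a saturated affine semigroup with no nonzero units.

\begin{thm}\label{thm:main}
Let $Y$ be a homogeneous complex projective variety of positive
dimension, let $L$ be ample, and let $R=R(Y,L)$.
\begin{enumerate}
\item The ring $R$ is Bass-finite if and only if $Y$ is a projective
space, a simple abelian variety, or the quadric threefold.
\item For a nonzero semigroup $Q$, the ring $R[Q]$ is Bass-finite if and
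only if $Q$ is simplicial and $Y$ is a projective space or a simple
abelian variety.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:serre} will exclude every other $Y$ except the
odd-dimensional quadrics and the adjoint variety of $G_2$. For these we
use primes that are not homogeneous in the standard grading.

\begin{prop}\label{prop:exotic}
If $Y$ is a smooth quadric of odd dimension at least $5$, or the adjoint
variety of $G_2$, then $R$ is not Bass-finite. If $Y$ is the quadric
threefold, then $R[t]$ is not Bass-finite.
\end{prop}
\begin{proof}
Put $N=1$ for the quadric threefold and $N=0$ otherwise. Let
$X_1\subset V$ be the affine cone over $Y$ embedded by the ample
generator $\cO(1)$ of its Picard group, and write $L=\cO(k)$. Then
$X=\Spec(R\otimes P)$ equals $(X_1/\mu_k)\times\Aff^N$. It is normal and
Cohen--Macaulay, and $X_1\setminus0$ is simply connected, so
$|\pi_1(X_{\rm reg})|=k$.

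We claim that there are an integer $m\ge2$ and a grading
\[
  V=V_1\oplus V_0\oplus V_{-1}\oplus\cdots,\qquad V_0=\Sym^m\CC^2,
\]
whose one-parameter group preserves $X_1$, with the following properties.
Here $C=\{z^m\mid z\in\CC^2\}$, and $\fg_{-1}$ is the space of
endomorphisms of $V$ of degree $-1$ that are tangent to $X_1$.
\begin{itemize}
\item[(a)] $X_1\cap V_0=C$, and $V_1+C\subseteq X_1$.
\item[(b)] There are linear maps $\xi:\CC^2\to\fg_{-1}$ and
$\tau:\CC^2\to\CC^N$ such that $(\xi(z)z^m,\tau(z))\ne0$ for all $z\ne0$.
\end{itemize}

For a quadric of dimension $2l+1$, take $m=2$, and let $V_1$ and $V_{-1}$
be dual isotropic spaces of dimension $l$, with the discriminant form on
$V_0$. Then (a) is clear. Every linear map $V_0\to V_{-1}$ extends to an
element of $\fg_{-1}$. If $l\ge2$, let $\xi(z)$ send $y^2$ to
$(z_1y_1^2,z_2y_2^2,0,\dots,0)$. If $l=1$, let it send $y^2$ to
$z_1y_1^2$, and let $\tau(z)=z_2$.

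For $G_2$, the cone $X_1$ is the closure of the orbit of long root
vectors in the Lie algebra $V=\fg$. Let $\alpha$ and $\beta$ be the short
and long simple roots. Grade $\fg$ by the coefficient of $\beta$, and put
$V_j=\fg_{j+1}$. The Levi subgroup $GL_2$ acts on $V_0$ as a twist of
$\Sym^3\CC^2$, and $C\setminus0$ is the orbit of $e_\beta$. The fixed
locus of a torus on a flag variety is a union of closed orbits of its
centralizer, so $X_1\cap V_0=C$. The root group of $\beta+3\alpha$ sweeps
out $e_\beta+V_1$, which proves (a). For $z\ne0$ the space
$[\fg_{-1},z^3]$ has dimension at least $2$, as one sees by bracketing
$e_\beta$ with $e_{-\beta}$ and $e_{-\beta-\alpha}$. So each point of
$\PP^1$ excludes a set of maps $\xi$ of codimension at least $2$, and a
general $\xi$ satisfies (b). This proves the claim.

Define $\varphi:V_1\times\CC^2\to X$ by
\[
  \varphi(u,z)=\bigl(\exp(\xi(z))(u+z^m),\ \tau(z)\bigr)\bmod\mu_k.
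\]
Give $V_j$ weight $m-j$, and give $\CC^2$ and $\CC^N$ weight $1$. These
weights are positive, $\varphi$ is homogeneous, and
$\varphi^{-1}(0)=\{0\}$. So $\varphi$ is finite, and its image $Z$ has
dimension $\dim V_1+2$. Let $\fp$ be the ideal of $Z$.

We check that $Z$ is smooth at $\varphi(0,z)$ for $z\ne0$. The components
in $V_1$ and $V_0$ show that $\varphi$ is an immersion at $(0,z)$. They
also show that any point with the same image has the form $(0,\eta z)$,
the identification being made by $\eta^m\in\mu_k$. The components in
$V_{-1}$ and $\CC^N$ then give $(\eta-1)(\xi(z)z^m,\tau(z))=0$, so
$\eta=1$ by (b). Thus $\varphi$ is a closed embedding over a neighborhood
of $\varphi(0,z)$.

Let $X^-$ be the reduced intersection $X_1\cap V_{\le0}$. By (a), the
projection $X_1\to V_1$ is a submersion along $C\setminus0$, so $X^-$ is
smooth there, of codimension $\dim V_1$ in $X_1$. Taking a limit under
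the one-parameter group shows that the component $x_0\in V_0$ of any
$x\in X^-$ lies in $C$. Therefore
\[
  X'=\{(x,t,y)\in X^-\times\Aff^N\times\CC^2\mid x_0=y^m\}
\]
is finite over $X^-\times\Aff^N$, and \'etale over it where $y\ne0$.
Since $\exp(\xi(z))$ preserves $X^-$, the variety $X'$ is smooth along
the connected set
\[
  \{(\exp(\xi(z))y^m,\tau(z),y)\mid z\in\CC^2,\ y\ne0\}.
\]
Let $\Spec B$ be the normalization of the component of $X'$ containing
this set. Then $B$ is a positively graded normal domain, finite over
$R\otimes P$, of dimension $\dim X-\dim V_1=\operatorname{ht}\fp+2$.

The preimage of $Z$ in $X'$ is the union of the surfaces
\[
  \Sigma_\eta=\{(\exp(\xi(\eta y))y^m,\ \tau(\eta y),\ y)\mid
  y\in\CC^2\},\qquad\eta\in\mu_{mk}.
\]
By (b), any two of them meet only at the origin. Away from the origin
they lie in the connected set above, so they lift uniquely to $\Spec B$.
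Conditions (1) and (2) of Theorem~\ref{thm:connected} therefore hold
after completion, with $r=mk$. Since $mk>k$, Remark~\ref{rk:graded} shows
that $H^{\operatorname{ht}\fp}_\fp(R\otimes P)$ has an infinite Bass
number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $Y$ is a projective space, then $R\otimes P$ is a direct summand of a
polynomial ring finite over it. If $Y$ is a simple abelian variety,
Theorem~\ref{thm:abelian} applies. In both cases $R\otimes P$ is
Bass-finite for all $N\ge0$. For $Q$ simplicial, $R[Q]$ is a direct
summand of a finite extension of this form, so it is Bass-finite by
Lemma~\ref{lemma:descent}. With Theorem~\ref{thm:quadric}, this proves
sufficiency in both parts.

Suppose $R$ is Bass-finite. Applying Theorem~\ref{thm:serre} to cones
shows that two subvarieties of $Y$ meet whenever their dimensions add up
to at least $n$. By the Borel--Remmert theorem \cite{BR}, $Y$ is the
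product of an abelian variety and a flag variety. If the abelian factor
is nonzero and $Y$ is not a simple abelian variety, then $Y$ maps onto a
nonzero abelian variety with fibers of positive dimension. A fiber is
then disjoint from the preimage of a suitable divisor, a contradiction.

Now let $Y$ be a flag variety. If two distinct Schubert varieties had the
same dimension, one would be disjoint from the opposite of the other,
which has complementary dimension. So every even Betti number of $Y$
is~$1$. As is well known, and can be read off from the degrees of the
Weyl groups, $Y$ is then a projective space, an odd-dimensional quadric,
or the adjoint variety of $G_2$. Proposition~\ref{prop:exotic} completes
the proof of (1).

If $R[Q]$ is Bass-finite and $Q\ne0$, then so are $R$ and $R[t]$, by
Corollary~\ref{cor:line}. Part (1) and Proposition~\ref{prop:exotic} give
the condition on $Y$. Finally, $\CC[Q]$ is Bass-finite by
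Lemma~\ref{lemma:descent}(2), so $Q$ is simplicial by
Example~\ref{ex:toric}.
\end{proof}

\begin{example}
For $n\ge2$, both the simple and the nonsimple members are dense in the
moduli space of principally polarized abelian varieties of dimension $n$.
All the corresponding cones are homeomorphic and have the same Hilbert
function. So Bass-finiteness of a normal isolated singularity is not
determined by its topology, and is not a constructible condition in
families.
\end{example}

\begin{remark}
The bound $\dim R/I<m/2$ in Theorem~\ref{thm:quadric} is sharp for every
$m\ge4$ other than $5$. For even $m$, apply Theorem~\ref{thm:serre} to
complementary isotropic subspaces. For odd $m\ge7$, the variety $Z$ in
Proposition~\ref{prop:exotic} has dimension $(m+1)/2$.
\end{remark}

We finish by returning to semigroup gradings. When $G$ is trivial, the
ring in the next theorem is the semigroup ring $\CC[Q]$.

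\begin{thm}\label{thm:semigroup}
Let $\mathcal B$ be the full flag variety of a simply connected
semisimple group $G$. Let $a\mapsto L_a$ be a homomorphism from a
semigroup $Q$ to the dominant weights of $G$, regarded as line bundles.
Then
\[
  S=\bigoplus_{a\in Q}H^0(\mathcal B,L_a)
\]
is Bass-finite if and only if it is isomorphic to a simplicial semigroup
ring or to a cone over the quadric threefold.
\end{thm}
\begin{proof}
Only necessity remains to be proved. The ring $S$ is a positively graded
normal domain. For a face $F$ of $Q$, let $\Phi(F)$ be the set of
positive coroots that do not vanish on $F$. The quotient of $S$ by the
prime spanned by the degrees outside $F$ has dimension
$\dim F+|\Phi(F)|$. Suppose $F'$ is a facet and $F$ is a nonzero face
with $F\cap F'=0$. Positive coroots are nonnegative on $Q$, and no proper
face contains both $F$ and $F'$, so $\Phi(Q)=\Phi(F)\cup\Phi(F')$.
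Theorem~\ref{thm:serre} then gives
\[
  \dim F+|\Phi(F)\cap\Phi(F')|\le1.
\]
By Example~\ref{ex:toric}, $Q$ is simplicial, with rays generated by
$a_1,\dots,a_r$, say. Moreover, the sets $\Phi$ of distinct rays are
disjoint. The highest coroot of a simple factor of $G$ is positive on
every dominant weight that is nontrivial on that factor. So distinct rays
involve disjoint sets of simple factors. Hence the $L_a$ come from a
product $Y_1\times\dots\times Y_r$ of flag varieties, some possibly
points, with $L_{a_i}$ pulled back from an ample bundle on $Y_i$.

If $r\le1$, then $S$ is $\CC$, $\CC[t]$, or a cone, and
Theorem~\ref{thm:main} applies. Let $r\ge2$, and let $F'$ be the facet
opposite $a_i$, where $Y_i$ is not a point. Write
$Q+\ZZ F'=\ZZ F'\oplus\NN b$. This exhibits an open subset of $\Spec S$
as a Zariski locally trivial bundle with fiber $\Spec R(Y_i,L_b|_{Y_i})$.
Its base is the torus bundle over $\prod_{j\ne i}Y_j$ defined by
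$\bigoplus_{a\in\ZZ F'}L_a$, which has positive dimension. By
Corollary~\ref{cor:line} and Theorem~\ref{thm:main}(2), $Y_i$ is a
projective space. So $S$ is spanned by the monomials in $r$ sets of
variables whose multidegrees lie in a subgroup of finite index in
$\ZZ^r$. This is a simplicial semigroup ring.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Open problems}\label{sec:problems}

Theorem~\ref{thm:main} shows that the class of Bass-finite singularities
is larger than the toric case suggests, and that it depends on moduli.
We do not know how large it is. Three questions seem the natural next
ones.
\begin{enumerate}
\item Is the cone over a very general hypersurface of large degree
Bass-finite?
\item Does $H^i_I(R)$ have finite Bass numbers whenever $R$ is a
hypersurface and $\dim R/I$ is less than its minimal exponent?
\item Is a tensor product of cones over pairwise nonisogenous simple
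abelian varieties Bass-finite?
\end{enumerate}

For the first, our method is unavailable, because
Lemma~\ref{lemma:vanish} needs a nef tangent bundle. The second is
suggested by Theorem~\ref{thm:quadric}, since $m/2$ is the minimal
exponent of a quadratic form of rank $m$. For the third, the proof of
Lemma~\ref{lemma:pieces} breaks down along curves contained in one
factor.

Finally, Theorem~\ref{thm:serre} is independent of the characteristic,
but our finiteness theorems are proved only over $\CC$. It would be
interesting to know whether Theorem~\ref{thm:abelian} has a counterpart
for $F$-modules.

\end{document}
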